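\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Fair Division of Arbitrary Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{\textsf{Abstract}}\end{center}
We consider indivisible items whose utilities are independent random variables, revealed only after the items have been handed out. We determine how far fairness before the revelation (ex ante) is compatible with fairness after it (ex post), assuming only that utilities are nonnegative and have finite means. Every instance with $n$ agents has an allocation that is envy-free up to one item (EF1) ex ante and envy-free up to $O(\sqrt n)$ items ex post with probability at least $(1-o(1))n^{-n}$. It can be computed in polynomial time. Both quantities are optimal. With $o(\sqrt n)$ items, no positive probability can be guaranteed, even if ex-ante fairness is obtained by randomizing the allocation. No number of items that depends only on $n$ guarantees a probability above $n^{-n}$. When $n$ is a prime power, we also handle arbitrarily correlated items, with $O(n)$ items and probability $n^{-n}$. A main tool, of separate interest, is that exact EF1 is always compatible with a Spencer-type discrepancy bound.
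\end{abstract}

\section{Introduction}

Envy-freeness up to one item (EF1) is the standard guarantee for dividing indivisible goods, and it can always be met when agents know their utilities \cite{LMMS}. Often they do not. Heirs divide shares and land whose returns lie in the future, and business partners divide projects that may fail. A division that everyone accepts today will be judged again once the outcomes are known.

Igarashi and Oh \cite{IO} formalized this problem as \emph{fair division of lotteries}. They proved that an ex-ante envy-free (EF) allocation maximizes the probability of ex-post envy-freeness for several convolution-power families. For log-concave utilities, they bounded this probability below by $e^{-n(n-1)}$. These results need special distributions, and they apply only when an exactly envy-free allocation exists ex ante. Igarashi and Oh proposed EF1 as the next notion to study. The general question behind their work is this:
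``For arbitrary lotteries, can one always find an allocation that is fair both before and after the realization?''

\paragraph{Our Contributions}
We answer this question with matching upper and lower bounds. The following example shows that the allocation must be chosen with care.

\begin{example}\label{ex:running}
Two partners divide $100$ bonds and $100$ start-up stakes. A bond is worth $1$. A stake is worth $10^6$ with probability $10^{-6}$, and nothing otherwise. Giving the bonds to one partner and the stakes to the other is envy-free in expectation. Yet with probability at least $0.9999$, the second partner ends up with nothing, and her envy lasts until all $100$ bonds are removed.

Here the remedy is to split each kind of item evenly. In general, no two items have the same distribution, the agents disagree about the distributions, and payoffs occur on many scales. It is then unclear what should be split evenly.
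\end{example}

We show that, besides the mean, it suffices to split four statistics per agent, and that this can be done without giving up EF1. We write EF$c$ for envy-freeness up to $c$ items, and $d\le n$ for the number of distinct agent types.

\begin{itemize}
\item In Section~\ref{sec:main}, we construct an ex-ante EF1 allocation that is ex-post EF$c$ with probability at least $(1-\eps)n^{-n}$, where $c=O(\sqrt d+\log(n/\eps))$. The bound depends neither on the distributions nor on the number of items. Up to an error $\eps$, each agent's bundle also stochastically dominates every other bundle without its $c$ best items. Hence one allocation serves all risk attitudes.

\item In Section~\ref{sec:limits}, we prove that neither the probability $n^{-n}$ nor the term $\sqrt d$ can be improved. The second bound also holds for randomized allocations.

\item In Section~\ref{sec:ef1}, we observe that ex-post EF1 alone can be achieved with probability $(en)^{-n}$. The loss of $\Theta(\sqrt n)$ items therefore comes from demanding fairness at both times.

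\item In Section~\ref{sec:corr}, we allow arbitrary correlation between items. If $n$ is a prime power, we obtain probability $n^{-n}$ with $c=48d+1$.
\end{itemize}

\paragraph{Related Work}
The guarantees in \cite{IO} concern exact ex-post EF and hold for every ex-ante EF allocation. By Example~\ref{ex:running}, a guarantee for arbitrary distributions must select the allocation. Aloisio et al.\ \cite{ABCFV} study a similar model, with the different goal of minimizing the expected maximum envy.

Our techniques are closest to fair division among groups. Manurangsi and Suksompong \cite{MS} used discrepancy theory to find a partition that is EF$c$ for $n$ additive valuations at once, with $c=O(\sqrt n)$. Dupr\'e la Tour \cite{D} proved a matching lower bound for couples, building on \cite{MM}. He also combined approximate envy-freeness with approximate balance of further valuations. Exact EF1 is known to be possible for two couples, or when all couples share one member's valuation \cite{BLLST}, and it can fail for three couples \cite{GY}. Our Theorem~\ref{thm:disc} keeps EF1 exact while balancing any number of further valuations.

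A random valuation can also be viewed as a large group. In this view, the democratic fairness of Segal-Halevi and Suksompong \cite{SS} gives each agent ex-post EF2 with probability $1/n$, but it gives no ex-ante guarantee.

In best-of-both-worlds fair division, utilities are fixed and the allocation is random. There, ex-ante EF is compatible with ex-post EF1 \cite{AFSV}. We show that when the utilities are random too, one item must be replaced by $\Theta(\sqrt n)$ items.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. For numbers or random variables $w_g$ indexed by items, we write $w(B)=\sum_{g\in B}w_g$. For real random variables $X,Y$ and $\eta\ge0$, we write $X\succeq_\eta Y$ if
\[
\Pr(X\ge t)\ge \Pr(Y\ge t)-\eta\qquad\text{for all }t\in\R .
\]
By taking limits, the same inequality then holds for the events $X>t$ and $Y>t$. Hence $\Exp[f(X)]\ge\Exp[f(Y)]-\eta$ for every nondecreasing $f:\R\to[0,1]$. Also, $X\succeq_\eta Y$ and $Y\succeq_{\eta}Z$ imply $X\succeq_{2\eta}Z$.

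The main theorem uses two known results. The first is the multicolor version, due to Doerr and Srivastav \cite{DS}, of Spencer's theorem \cite{Sp}. See \cite{MS} for this formulation and the algorithm.

\begin{lemma}\label{lem:spencer}
There is an absolute constant $C_0$ with the following property. For all $n,D\ge1$ and all vectors $w^1,\dots,w^D\in[0,1]^M$, there is a partition $(I_1,\dots,I_n)$ of the finite set $M$ with
\[
|w^\ell(I_j)-w^\ell(M)/n|\le C_0\sqrt D\qquad\text{for all }\ell,j .
\]
It can be computed in polynomial time.
\end{lemma}

The second is a one-dimensional case of Zaitsev's Gaussian approximation \cite[Theorem~1.1]{Z}. Its error depends neither on the number of summands nor on their variance.

\begin{lemma}\label{lem:zaitsev}
There is an absolute constant $C_1$ with the following property. Let $Y$ be a finite sum of independent $[0,1]$-valued random variables, and let $G$ be Gaussian with the same mean and variance. For all $t\in\R$ and $r>0$,
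\[
\Pr(G\ge t+r)-C_1e^{-r/C_1}\ \le\ \Pr(Y\ge t)\ \le\ \Pr(G\ge t-r)+C_1e^{-r/C_1}.
\]
\end{lemma}

\section{Model}\label{sec:model}

\paragraph{Lottery Items}
We use the model of \cite{IO}. There is a set $N=[n]$ of $n\ge2$ agents and a set $M$ of $m\ge1$ items. The utility $u_i(g)$ of agent $i$ for item $g$ is a nonnegative random variable with finite mean $U_i(g)$. Utilities are additive over bundles. Except in Section~\ref{sec:corr}, all the variables $u_i(g)$ are independent. Two agents have the same \emph{type} if their vectors $(u_i(g))_{g\in M}$ have the same distribution, and $d$ is the number of types. An \emph{allocation} is an ordered partition $A=(A_1,\dots,A_n)$ of $M$. In statements about running time, each distribution is given as a finite list of rational values and probabilities.

\paragraph{Ex-Ante and Ex-Post Fairness}
For a monotone valuation $v$ and an integer $c\ge0$, let
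\[
v^{-c}(B)=\min_{|S|\le c}v(B\setminus S).
\]
An allocation is \emph{EF$c$ for agent $i$} under $v_i$ if $v_i(A_i)\ge v_i^{-c}(A_j)$ for all $j$. It is EF$c$ if this holds for every agent, and EF means EF$0$. \emph{Ex-ante} fairness refers to the valuations $U_i$. \emph{Ex-post} fairness refers to the realized valuations $u_i$, so it is an event. A \emph{randomized allocation} is drawn independently of the utilities. It is ex-ante EF if $\Exp[U_i(A_i)]\ge\Exp[U_i(A_j)]$ for all $i,j$.

\section{Achieving Ex-Post Fairness with Ex-Ante EF1}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$. There is an integer $c=O(\sqrt d+\log(n/\eps))$ such that every instance with $n$ agents and $d$ types has an ex-ante EF1 allocation $A$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $u_i(A_j)\succeq_\eps u_i^{-c}(A_k)$ for all $i,j,k\in N$.
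\item $\Pr\bigl(u_i(A_j)\ge u_i^{-c}(A_k)\text{ for all }k\bigr)\ge (1-\eps/n)/n$ for all $i,j\in N$.
\end{enumerate}
In particular, $A$ is ex-post EF$c$ with probability at least $(1-\eps)n^{-n}$. The allocation can be computed in polynomial time.
\end{theorem}

Taking $\eps=e^{-\sqrt n}$ gives $c=O(\sqrt n)$. The proof has a deterministic part and a probabilistic part, which we treat in turn.

\subsection{EF1 Allocations with Small Discrepancy}

We first show that the conclusion of Lemma~\ref{lem:spencer} can be combined with exact EF1.

\begin{theorem}\label{thm:disc}
Let $v_1,\dots,v_n$ be nonnegative additive valuations, at most $d$ of them distinct, and let $w^1,\dots,w^D\in[0,1]^M$. One can compute in polynomial time an EF1 allocation $A$ with
\[
|w^\ell(A_j)-w^\ell(M)/n|\le 6\bigl\lceil C_0\sqrt{D+d}\,\bigr\rceil\qquad\text{for all }\ell,j .
\]
\end{theorem}

The idea is to set aside a few rounds of round-robin picks and use them as money. After dividing the other items almost equally, we attach tokens to the parts, much as one attaches payments to bundles in fair division with subsidies \cite{HS}. An agent who takes a part with $k$ tokens exchanges them for her \emph{own} first $k$ picks. Thus one token compensates whichever agent takes the part, even if the agents like entirely different items.

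An initial round-robin phase also appears in \cite{D}, and a completion step toward EF1 is used to save value queries in \cite{DI}. We need the following version, which changes every bundle only slightly.

\begin{lemma}\label{lem:completion}
Let $v_1,\dots,v_n$ be nonnegative additive valuations. Let $\kappa\ge1$ be an integer, let $K=2\kappa+1$, and assume $m>nK$. Let the agents take turns picking a favorite remaining item for $K$ rounds, and let $M'$ be the set of unpicked items. Put $\tau_i=\max_{g\in M'}v_i(g)$. Suppose that a partition $(I_1,\dots,I_n)$ of $M'$ satisfies
\begin{equation}\label{eq:near}
|v_i(I_j)-v_i(M')/n|\le\kappa\tau_i\qquad\text{for all }i,j.
\end{equation}
Then one can compute in polynomial time an EF1 allocation of $M$ whose bundles are, in some order, $I_1\cup R_1,\dots,I_n\cup R_n$ with $|R_j|\le4\kappa+1$ for all $j$.
\end{lemma}

\begin{proof}
Let $p_{i,r}$ be the pick of agent $i$ in round $r$, and let $\phi_i(k)=\sum_{r=1}^kv_i(p_{i,r})$ for $0\le k\le K$. Since agents pick favorite items,
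\begin{equation}\label{eq:rr}
\phi_i(k)\ge k\tau_i,\qquad\text{and}\qquad v_i(p_{i',r})\le v_i(p_{i,r-1})\quad\text{for all }i'\in N,\ 2\le r\le K.
\end{equation}

\emph{Placing tokens.} The \emph{score} of agent $i$ for part $j$ with $k$ tokens is the pair
\[
s_i(j,k)=\bigl(v_i(I_j)+\phi_i(k),\,k\bigr).
\]
Scores are compared lexicographically, so they increase with $k$. We run the envy-cycle procedure \cite{LMMS} on scores. Start with $k_j=0$ tokens on each part $j$, and assign the parts to the agents bijectively. While some part has no token, do the following. First, rotate parts, together with their tokens, along envy cycles until no cycle remains. Then add a token to a part that nobody envies.

We claim that no part receives more than $K$ tokens. Suppose that $k_j=K$, and let $i$ hold a part $\ell$ with $k_\ell=0$. By \eqref{eq:near} and \eqref{eq:rr},
\[
v_i(I_j)+\phi_i(K)\ge v_i(I_\ell)-2\kappa\tau_i+K\tau_i\ge v_i(I_\ell).
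\]
Hence $s_i(j,K)>s_i(\ell,0)$, so part $j$ is envied and is not chosen. This proves the claim. The procedure therefore stops after at most $nK$ iterations, with $1\le k_j\le K$ for all $j$. Each rotation reduces the number of envy edges, so the running time is polynomial.

Let $\sigma(i)$ be the final part of agent $i$. Her score for her own part never decreases, and part $j$ was unenvied just before it received its last token. Comparing first coordinates gives
\begin{equation}\label{eq:tokens}
v_i(I_{\sigma(i)})+\phi_i(k_{\sigma(i)})\ge v_i(I_j)+\phi_i(k_j-1)\qquad\text{for all }i,j.
\end{equation}

\emph{Exchanging tokens.} Give agent $i$ the bundle $B_i=I_{\sigma(i)}\cup\{p_{i,r}:r\le k_{\sigma(i)}\}$. Consider another agent $i'$, and let $j=\sigma(i')$. By \eqref{eq:rr} and \eqref{eq:tokens},
\[
v_i(B_{i'}\setminus\{p_{i',1}\})=v_i(I_j)+\sum_{r=2}^{k_j}v_i(p_{i',r})\le v_i(I_j)+\phi_i(k_j-1)\le v_i(B_i).
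\]
Thus the partial allocation $(B_1,\dots,B_n)$ is EF1.

\emph{Allocating the rest.} At most $n(K-1)$ items remain. We distribute them in at most $K-1$ rounds, following Biswas and Barman \cite{BB}. In each round, first rotate bundles until the envy graph under $v_1,\dots,v_n$ is acyclic. This preserves EF1. Then order the agents so that each precedes everyone she envies, and let each pick one favorite remaining item, as long as items remain.

The picks also preserve EF1. If $i$ envied $i'$, then $i$ gains at least as much value as she sees added to the bundle of $i'$. If $i$ did not envy $i'$, then removing the new item of $i'$ removes any envy. In total, each part $I_j$ receives at most $K+(K-1)=4\kappa+1$ items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $\kappa=\lceil C_0\sqrt{D+d}\rceil$ and $K=2\kappa+1$. We may assume $m>nK$, by adding items of value and weight zero and deleting them at the end. Define $M'$ and $\tau_i$ as in Lemma~\ref{lem:completion}. Apply Lemma~\ref{lem:spencer} on $M'$ to the vectors $w^\ell$ and to the at most $d$ vectors $v_i/\tau_i$ with $\tau_i>0$. The resulting partition satisfies \eqref{eq:near}, so Lemma~\ref{lem:completion} extends it to an EF1 allocation $A$. Since $w^\ell(M)-nK\le w^\ell(M')\le w^\ell(M)$, every bundle satisfies
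\[
-(\kappa+K)\le w^\ell(A_j)-w^\ell(M)/n\le\kappa+(4\kappa+1).
\]
Both bounds are at most $6\kappa$ in absolute value.
\end{proof}

\subsection{Reducing Lotteries to Four Statistics}

Balancing means and variances is not enough, since rare large payoffs can dominate both. We therefore truncate utilities at a level that an average bundle reaches about $\lambda$ times. Removing the best realized items of a bundle then has two effects. It deletes everything above the truncation level, and it lowers the truncated sum enough to absorb the error of a Gaussian approximation. This is a probabilistic counterpart of the split into large and small goods in \cite{MS}.

Let $(X_g)_{g\in M}$ be independent nonnegative random variables, and let $\lambda$ be a positive integer. Define
\[
\tau=\inf\Bigl\{t\ge0:\sum_{g\in M}\Pr(X_g>t)\le n\lambda\Bigr\}.
\]
If $\tau>0$, put $Y_g=\min\{X_g/\tau,1\}$ and
\[
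w^1_g=\Pr(X_g>\tau),\qquad w^2_g=\Pr(X_g\ge\tau),\qquad w^3_g=\Exp[Y_g],\qquad w^4_g=\Var(Y_g).
\]
If $\tau=0$, define $w^1$ in the same way and let $w^2=w^3=w^4=0$. All four vectors lie in $[0,1]^M$. Letting $t$ approach $\tau$ from each side gives
\begin{equation}\label{eq:tau}
w^1(M)\le n\lambda,\qquad\text{and}\qquad w^2(M)\ge n\lambda\ \text{ if }\tau>0 .
\end{equation}
Call a bundle $B$ \emph{$\Delta$-balanced} if $|w^\ell(B)-w^\ell(M)/n|\le\Delta$ for all $\ell\in[4]$.

\begin{lemma}\label{lem:four}
There is an absolute constant $C_2$ with the following property. Let $\Delta\ge1$, $0<\eta<1$ and $\lambda\ge C_2(\Delta+\ln(1/\eta))$, and put $c=4\lambda$. Then there is a random variable $Z$ such that every $\Delta$-balanced bundle $B$ satisfies
\[
X(B)\succeq_\eta Z\succeq_\eta X^{-c}(B).
\]
\end{lemma}

\begin{proof}
We take $C_2\ge32$, so that $\Delta\le\lambda/32$. Fix a $\Delta$-balanced bundle $B$. Let $N_>$ and $N_\ge$ count the items $g\in B$ with $X_g>\tau$ and with $X_g\ge\tau$, respectively. By \eqref{eq:tau}, $\Exp[N_>]\le2\lambda$, so the Chernoff bound gives
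\[
\Pr(N_>>c)\le e^{-2\lambda/3}.
\]
If $\tau=0$, then $X^{-c}(B)=0$ whenever $N_>\le c$, and $Z=0$ works. Assume $\tau>0$ from now on.

\emph{Truncation.} By \eqref{eq:tau}, $\Exp[N_\ge]\ge\lambda/2$, so the Chernoff bound gives $\Pr(N_\ge<\lambda/4)\le e^{-\lambda/16}$. Suppose that $N_>\le c$ and $N_\ge\ge\lambda/4$. Remove the $c$ most valuable items of $B$, or all of them if $|B|<c$. At least $\lambda/4$ of the removed items have $Y_g=1$, and every remaining item has $X_g=\tau Y_g$. Hence
\begin{equation}\label{eq:trunc}
X^{-c}(B)\le\tau\bigl(Y(B)-\lambda/4\bigr)
\end{equation}
holds except with probability at most $\theta_1=e^{-2\lambda/3}+e^{-\lambda/16}$. On the other hand, $X(B)\ge\tau Y(B)$ always holds.

\emph{Gaussian approximation.} Let $\xi$ be a standard Gaussian variable, and put
\[
G=\frac{w^3(M)}n+\sqrt{\frac{w^4(M)}n}\;\xi,\qquad G_B=w^3(B)+\sqrt{w^4(B)}\;\xi .
\]
The variable $G$ does not depend on $B$, and $G_B$ has the mean and variance of $Y(B)$. Since $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$, we have $|G-G_B|\le\Delta+\sqrt\Delta\,|\xi|$. Therefore
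\[
\Pr\bigl(|G-G_B|>\lambda/16\bigr)\le\Pr\Bigl(|\xi|>\frac{\lambda}{32\sqrt\Delta}\Bigr)\le2e^{-\lambda^2/(2048\Delta)}\le2e^{-\lambda/64}.
\]
Combine this with Lemma~\ref{lem:zaitsev} for $r=\lambda/16$. With $\theta_2=C_1e^{-\lambda/(16C_1)}+2e^{-\lambda/64}$, we obtain for all $s\in\R$
\begin{equation}\label{eq:gauss}
\Pr(G\ge s+\lambda/8)-\theta_2\le\Pr(Y(B)\ge s)\le\Pr(G\ge s-\lambda/8)+\theta_2 .
\end{equation}

Now let $Z=\tau(G-\lambda/8)$. By \eqref{eq:trunc} and \eqref{eq:gauss}, for all $t\in\R$,
\begin{align*}
\Pr(X(B)\ge t)&\ge\Pr(Y(B)\ge t/\tau)\ge\Pr(Z\ge t)-\theta_2,\\
\Pr(X^{-c}(B)\ge t)&\le\Pr(Y(B)\ge t/\tau+\lambda/4)+\theta_1\le\Pr(Z\ge t)+\theta_1+\theta_2 .
\end{align*}
Finally, $\lambda\ge C_2(1+\ln(1/\eta))$, so $\theta_1+\theta_2\le\eta$ if $C_2$ is large enough in terms of $C_1$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
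Set
\[
\Delta=6\bigl\lceil C_0\sqrt{5d}\,\bigr\rceil,\qquad \eta=\eps/n^3,\qquad \lambda=\bigl\lceil C_2(\Delta+\ln(1/\eta))\bigr\rceil,\qquad c=4\lambda .
\]
For one agent $i$ of each type, form the four vectors associated with $X_g=u_i(g)$. Apply Theorem~\ref{thm:disc} to the valuations $U_i$ and these $4d$ vectors. This gives an ex-ante EF1 allocation $A$ in which every bundle is $\Delta$-balanced for every agent. For finitely supported distributions, each threshold $\tau$ is zero or a support value, so the construction takes polynomial time.

Fix an agent $i$. By Lemma~\ref{lem:four}, there is a random variable $Z$ with
\[
u_i(A_j)\succeq_\eta Z\succeq_\eta u_i^{-c}(A_k)\qquad\text{for all }j,k.
\]
Since $2\eta\le\eps$, this proves (1).

For (2), fix $j$. Let $T_j=u_i(A_j)$, and let $T_k=u_i^{-c}(A_k)$ for $k\ne j$. These $n$ variables are independent, because the bundles are disjoint. Consider the event that $T_j\ge T_k$ for all $k\ne j$. Replace the variables, one at a time, by independent copies $Z_1,\dots,Z_n$ of $Z$. Conditional on all the other variables, the event has the form $\{T_j\ge t\}$ when we replace $T_j$. It is empty or has the form $\{T_k\le t\}$ when we replace $T_k$ with $k\neq j$. Each replacement thus increases its probability by at most $\eta$. By symmetry,
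\[
\Pr(T_j\ge T_k\text{ for all }k)\ge\Pr(Z_j\ge Z_k\text{ for all }k)-n\eta\ge\frac1n-n\eta=\frac{1-\eps/n}{n}.
\]
This proves (2). Taking $j=i$ and using independence across agents, $A$ is ex-post EF$c$ with probability at least $(1-\eps/n)^nn^{-n}\ge(1-\eps)n^{-n}$.
\end{proof}

Property (2) holds whichever bundle an agent receives. Hence we can assign the bundles uniformly at random, as Bu and Tao \cite{BT} do for deterministic utilities, and make ex-ante envy-freeness exact.

\begin{corollary}\label{cor:random}
For $c$ as in Theorem~\ref{thm:main}, there is an ex-ante EF randomized allocation such that every allocation in its support is ex-post EF$c$ with probability at least $(1-\eps)n^{-n}$.
\end{corollary}

The optimality theorems of \cite{IO} concern the case $d=1$. For non-atomic utilities, we obtain a counterpart for all distributions, at the price of logarithmically many items.

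\begin{corollary}\label{cor:common}
Suppose that $d=1$ and all utilities are non-atomic. Let $\mathrm{OPT}$ be the largest ex-post EF probability of any allocation. Then some ex-ante EF1 allocation is ex-post EF$c$ with probability at least $(1-\eps)\,\mathrm{OPT}$, where $c=O(\log(n/\eps))$.
\end{corollary}

\begin{proof}
As observed in \cite{IO}, the best bundle is almost surely unique, so the agents' probabilities of not envying sum to $1$. The AM--GM inequality gives $\mathrm{OPT}\le n^{-n}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Limits of Ex-Post Fairness}\label{sec:limits}

We first show that the probability in Theorem~\ref{thm:main} cannot be improved, even with a much larger $c$ and no ex-ante requirement. The proof extends the AM--GM argument of \cite{IO}.

\begin{proposition}\label{prop:prob}
Fix $n$, let all utilities be uniform on $[0,1]$, and let $c=o(\sqrt m)$. As $m\to\infty$, the largest ex-post EF$c$ probability of any allocation is at most $n^{-n}+o(1)$.
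\end{proposition}

\begin{proof}
Fix an allocation $A$, and let $q_i$ be the probability that it is ex-post EF$c$ for agent $i$. Put $S_j=u_1(A_j)$, and let $Q$ count the indices $j$ with $S_j\ge\max_kS_k-c$. All agents have the same type and no item is worth more than $1$, so
\[
\sum_iq_i\le\Exp[Q]\le1+n\Pr(Q\ge2).
\]
With probability $1-o(1)$ we have $u_1(M)\ge m/4$, and then a most valuable bundle has at least $m/(4n)$ items. For any bundle $A_j$ of at least that size and any $k\ne j$, the Berry--Esseen theorem gives $\Pr(|S_j-S_k|\le c)=O((c+1)\sqrt{n/m})$. Thus $\Pr(Q\ge2)=o(1)$, uniformly in $A$. The AM--GM inequality now gives $\prod_iq_i\le n^{-n}+o(1)$.
\end{proof}

Next we show that $\Omega(\sqrt d)$ items are needed for any positive probability. We have not optimized the constants.

\begin{theorem}\label{thm:lower}
Let $2000\le d\le n$, $0<\delta<1$ and $0\le c<\sqrt{\lfloor d/2000\rfloor}/2304$. There is an instance with $n$ agents and at most $d$ types such that the following holds. Call an allocation \emph{admissible} if, for each agent, it is ex-post EF$c$ for her with probability greater than $\delta$. Then
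\begin{enumerate}[label=(\arabic*)]
\item no admissible allocation is ex-ante EF$c$, and
\item no randomized allocation supported on admissible allocations is ex-ante EF.
\end{enumerate}
\end{theorem}

We use rare prizes to make an agent's expected and typical valuations complementary, like the two members of a couple in \cite{D}. For (1) alone, the lower bound of \cite{D,MM} could be used. Statement (2) requires a loss of order $\sqrt d$ for the \emph{average} agent, because a loss for a few agents could be spread out by randomization. We obtain it from the following standard form of Kashin's theorem (see \cite{LPRTV}). Appendix~\ref{sec:appendix} contains a proof.

\begin{lemma}\label{lem:kashin}
Let $r\ge1000$ and $k=\lfloor r/1000\rfloor$. There is a matrix $W\in\{-1,1\}^{r\times k}$ with $\|Wx\|_1\ge\frac r{32}\|x\|_2$ for all $x\in\R^k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
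Let $r=\lfloor d/2\rfloor$, and take $k=\lfloor d/2000\rfloor$ and $W$ from Lemma~\ref{lem:kashin}. There are $k$ classes of items, each containing $h=\lfloor n/2\rfloor$ items. Divide the agents into $2r$ groups $(\rho,+)$ and $(\rho,-)$, for $\rho\in[r]$, each of size at least $\lfloor n/(2r)\rfloor\ge n/(4r)$. For an agent $i$ in group $(\rho,\pm)$ and an item $g$ in class $\ell$, let
\[
a_i(g)=(1\pm W_{\rho\ell})/2\in\{0,1\}.
\]
If $a_i(g)=1$, let $u_i(g)=1$ surely. Otherwise, let $u_i(g)=2m/\delta$ with probability $\delta/m$, and $0$ with the remaining probability. Then $U_i(g)=2-a_i(g)$, while $u_i=a_i$ with probability at least $1-\delta$.

Fix an allocation $A$, and put $E_{ij}=a_i(A_j)-a_i(M)/n$. We first show that
\begin{equation}\label{eq:avg}
\sum_{i\in N}\max_jE_{ij}\ge \frac{n\sqrt k}{768}.
\end{equation}
Let $x_j\in\R^k$ be the vector whose $\ell$th entry is the number of class-$\ell$ items in $A_j$, minus $h/n$. Since $1/3\le h/n\le1/2$, we have $\|x_j\|_2\ge\sqrt k/3$. If $i$ is in group $(\rho,+)$ and $i'$ is in group $(\rho,-)$, then $E_{ij}-E_{i'j}=(Wx_j)_\rho$. Each row of $E$ sums to zero, so
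\[
\max_jE_{ij}+\max_jE_{i'j}\ge\frac1{2n}\sum_j\bigl(|E_{ij}|+|E_{i'j}|\bigr)\ge\frac1{2n}\sum_j|(Wx_j)_\rho| .
\]
Every $\max_jE_{ij}$ is nonnegative. Summing over the groups therefore gives
\[
\sum_{i\in N}\max_jE_{ij}\ge\frac n{4r}\cdot\frac1{2n}\sum_j\|Wx_j\|_1\ge\frac n{4r}\cdot\frac12\cdot\frac r{32}\cdot\frac{\sqrt k}3,
\]
which is \eqref{eq:avg}.

Now let $A$ be admissible. Then $A$ is EF$c$ under the valuations $a_i$, so $E_{ii}\ge\max_jE_{ij}-c$ for every $i$. Using $U_i(g)=2-a_i(g)$ and $\sum_i|A_i|=m$, we get
\begin{equation}\label{eq:short}
\sum_{i\in N}\Bigl(\frac{U_i(M)}n-U_i(A_i)\Bigr)=\sum_{i\in N}E_{ii}\ge n\Bigl(\frac{\sqrt k}{768}-c\Bigr)>2cn .
\end{equation}
An ex-ante EF$c$ allocation has $U_i(A_i)\ge U_i(M)/n-2c$ for all $i$, since no item has mean above $2$. An ex-ante EF randomized allocation has $\Exp[U_i(A_i)]\ge U_i(M)/n$ for all $i$. Both contradict \eqref{eq:short}.
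\end{proof}

For $d=n$, Theorem~\ref{thm:lower} matches both Theorem~\ref{thm:main} and Corollary~\ref{cor:random} up to a constant factor in $c$.

\section{Ex-Post EF1}\label{sec:ef1}

Uncertainty alone does not force us to give up EF1 ex post. The following facts are short consequences of known results.

\begin{proposition}\label{prop:ef1}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Every instance has an allocation that is ex-post EF1 with probability at least $(en)^{-n}$.
\item For $n=2$, every instance has an ex-ante EF1 allocation that is ex-post EF1 with probability at least $1/16$.
\item For $n\ge3$ and $0<\delta<1$, there is an instance in which every ex-ante EF1 allocation is ex-post EF1 with probability at most $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q_i(B)=\min\{t:\Pr(u_i(B)\le t)\ge1-1/n\}$. This is a monotone valuation, and $\Pr(u_i(B)\ge q_i(B))\ge1/n$. Suppose that $A$ is EF1 under the valuations $q_i$, and fix $i$. For each $j\ne i$, deleting at most one item from $A_j$ gives a bundle $A_j'$ with $q_i(A_j')\le q_i(A_i)$. By independence,
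\[
\Pr\bigl(u_i(A_i)\ge q_i(A_i)\ge u_i(A_j')\text{ for all }j\ne i\bigr)\ge\frac1n\Bigl(1-\frac1n\Bigr)^{n-1}\ge\frac1{en}.
\]
An EF1 allocation exists for all monotone valuations \cite{LMMS}, which proves (1).

For two agents with two monotone valuations each, some allocation is EF1 under all four valuations \cite{BLLST}. Apply this to $U_i$ and $q_i$. The middle term above equals $1/4$ for $n=2$, which proves (2).

For $n\ge3$, there are additive profiles $(a_i)$ and $(b_i)$ with no common EF1 allocation \cite{GY}. Let $u_i(g)$ be $a_i(g)$ plus a prize of $Lm\,b_i(g)/\delta$ that is paid with probability $\delta/m$. Then $U_i=a_i+Lb_i$. For large $L$, every ex-ante EF1 allocation is EF1 under $(b_i)$, so it violates EF1 under $a_i$ for some agent $i$. Since $u_i=a_i$ with probability at least $1-\delta$, this proves (3).
\end{proof}

\section{Correlated Items}\label{sec:corr}

Items such as shares often rise and fall together. We now let each vector $(u_i(g))_{g\in M}$ have an arbitrary joint distribution with nonnegative entries and finite means. Gaussian approximation is no longer available, but Lemma~\ref{lem:completion} still applies.

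\begin{theorem}\label{thm:corr}
Let $n$ be a prime power and let $c=48d+1$. Every instance with correlated items has an ex-ante EF1 allocation that, for each agent, is ex-post EF$c$ for her with probability at least $1/n$. If the agents' utility vectors are independent, it is ex-post EF$c$ with probability at least $n^{-n}$.
\end{theorem}

In particular, for prime powers $n$, Corollary~\ref{cor:common} holds with $\eps=0$ and $c=49$.

The proof follows the approach of Joji\'c et al.\ \cite{JPZ} to necklace splitting with few pieces per agent, which was applied to indivisible items in \cite{DF,D}. Ignoring the items near the cuts is an idea from \cite{Bilo}. We need two topological facts. The \emph{chessboard complex} with $a$ rows and $b$ columns has the squares as vertices, and the sets of squares with no two in a common row or column as simplices.

\begin{lemma}\label{lem:top}
\leavevmode
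\begin{enumerate}[label=(\arabic*)]
\item \textup{(Bj\"orner et al.\ \cite{BLVZ})} If $b\ge2a-1$, the chessboard complex is $(a-2)$-connected.
\item \textup{(Volovikov \cite{V})} Let $p$ be a prime, and let $\Gamma=(\mathbb Z/p)^k$ act freely on an $(a-2)$-connected finite complex $\Sigma$. Let $V$ be a real representation of $\Gamma$ of dimension $a-1$ with no nonzero fixed vector. Then every continuous $\Gamma$-equivariant map $\Sigma\to V$ has a zero.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $\kappa=8d$. After adding worthless items if necessary, define $M'$ and $\tau_i$ as in Lemma~\ref{lem:completion} for the valuations $U_i$. Identify the items of $M'$ with consecutive unit intervals in $[0,|M'|]$, and spread the value of each item uniformly over its interval.

\emph{Configuration space.} Let $a=2d(n-1)+1$. Let $\Sigma$ be the chessboard complex with rows $[a]$ and columns $[n]\times[4d]$. It is $(a-2)$-connected, since $4dn\ge2a-1$. A point $x\in\Sigma$ assigns nonnegative weights with sum $1$ to the squares. Cut $[0,|M'|]$ into $a$ consecutive intervals, with lengths proportional to the row sums. If a row has positive weight in a column $(j,\cdot)$, give its interval the label $j$. Each label is used at most $4d$ times.

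Let $F_j(x)$ be the union of the intervals with label $j$. Let $F_j^\circ(x)$ be obtained by shrinking each such interval $[s,t]$ to $[s+1,t-1]$, or deleting it if $t-s\le2$. An interval can change its label only when it has length zero. Hence $U_i(F_j(x))$ is continuous in $x$, and so is $u_i(F_j^\circ(x))$ for every realization.

\emph{Equalizing probabilities.} Write $n=p^k$, and identify the labels with the elements of $\Gamma=(\mathbb Z/p)^k$. Translating labels gives a free action of $\Gamma$ on $\Sigma$. Fix $\beta>0$. For one agent $i$ of each type, consider the two vectors
\[
\Bigl(U_i(F_j(x))-\frac{U_i(M')}n\Bigr)_{j\in[n]},\qquad
\Bigl(\Exp\Bigl[\frac{e^{\beta u_i(F_j^\circ(x))}}{\sum_{\ell}e^{\beta u_i(F_\ell^\circ(x))}}\Bigr]-\frac1n\Bigr)_{j\in[n]} .
\]
Both lie in $V_0=\{y\in\R^n:\sum_jy_j=0\}$, which has no nonzero $\Gamma$-fixed vector. Together they define an equivariant map $\Sigma\to V_0^{2d}$, which is continuous by dominated convergence. The target has dimension $a-1$, so the map has a zero $x_\beta$ by Lemma~\ref{lem:top}.

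Let $\beta\to\infty$ along a sequence on which $x_\beta$ converges to a point $x$, and write $F_j=F_j(x)$ and $F_j^\circ=F_j^\circ(x)$. Then $U_i(F_j)=U_i(M')/n$ for all $i,j$. For any realization in which $u_i(F_j^\circ)<\max_\ell u_i(F_\ell^\circ)$, the ratio inside the expectation, evaluated at $x_\beta$, tends to $0$. This ratio is at most $1$ and has mean $1/n$. By the reverse Fatou lemma,
\begin{equation}\label{eq:win}
\Pr\bigl(u_i(F_j^\circ)\ge u_i(F_\ell^\circ)\text{ for all }\ell\bigr)\ge1/n\qquad\text{for all }i,j.
\end{equation}

\emph{Rounding.} Assign each item to one labeled interval containing its midpoint, and let $I_j$ be the set of items assigned to intervals with label $j$. Each interval cuts at most two items, so
\[
|U_i(I_j)-U_i(M')/n|\le8d\,\tau_i=\kappa\tau_i .
\]
Every item that overlaps $(s+1,t-1)$ is assigned to $[s,t]$. Conversely, all but at most four of the items assigned to $[s,t]$ lie within $[s+1,t-1]$. Thus, for every realization,
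\[
u_i^{-16d}(I_j)\le u_i(F_j^\circ)\le u_i(I_j).
\]
Lemma~\ref{lem:completion} now gives an ex-ante EF1 allocation with bundles $I_j\cup R_j$, where $|R_j|\le32d+1$. These satisfy
\[
u_i^{-c}(I_j\cup R_j)\le u_i(F_j^\circ)\le u_i(I_j\cup R_j).
\]
By \eqref{eq:win}, the allocation is ex-post EF$c$ for agent $i$ with probability at least $1/n$, whichever bundle she holds.
\end{proof}

\section{Conclusion}

For independent lotteries with arbitrary distributions, ex-ante EF1 is compatible with ex-post envy-freeness up to $\Theta(\sqrt n)$ items, and the best probability that can be guaranteed is asymptotically $n^{-n}$. Three questions remain. We do not know whether the term $\log(n/\eps)$ is needed for the probability guarantee when there are few types. For correlated items, our bound is $O(d)$ rather than $O(\sqrt d)$, and it requires $n$ to be a prime power. Finally, it is open whether the roles can be reversed, with ex-post EF1 holding with probability $\Omega(1/n)$ for each agent and ex-ante envy bounded by $O(\sqrt n)$ items.

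\appendix
\section{Appendix: Proof Omitted in the Main Body}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:kashin}]
Choose the entries of $W$ independently and uniformly, and fix a unit vector $x$. Each entry of $Wx$ has second moment $1$ and fourth moment at most $3$. By the Paley--Zygmund inequality, it has absolute value at least $1/2$ with probability at least $3/16$. By Hoeffding's inequality, at least $r/8$ entries are this large, except with probability at most $e^{-r/128}$. Thus
\[
\Pr(\|Wx\|_1<r/16)\le e^{-r/128}.
\]
Moreover, $\|Wx\|_1=\max_{s\in\{-1,1\}^r}s^{\top}Wx$, and each $s^\top Wx$ is a weighted sum of independent signs with variance $r$. Hence
\[
\Pr(\|Wx\|_1>2r)\le2^re^{-2r}\le e^{-r/128}.
\]
The unit sphere of $\R^k$ has a $(1/128)$-net of size at most $257^k\le e^{r/180}$. Since $2e^{r/180-r/128}<1$ for $r\ge1000$, some $W$ satisfies $r/16\le\|Wx\|_1\le2r$ on the whole net.

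Let $L$ be the maximum of $\|Wx\|_1$ on the unit sphere. Approximating by a net point gives $L\le2r+L/128$, so $L\le4r$. Consequently, every unit vector $x$ satisfies $\|Wx\|_1\ge r/16-L/128\ge r/32$.
\end{proof}

\end{document}
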